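# The point mass in infinite-derivative theories of gravity: Beyond the linear approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghost-free infinite-derivative theories of gravity (IDG) give a point mass a finite Newtonian potential. For a light mass, this potential is usually assumed to approximate a regular solution of the full theory. We prove this for asymptotically polynomial form factors of degree at least two, such as those of Kuz'min and Tomboulis. The exact metric has bounded curvature, is geodesically complete, and is given by a convergent series in the mass. For the standard action with an exponential form factor the weak-field argument fails, because the fifth-order coefficient of the total mass is infinite. We then complete that action by terms of fourth and higher order in the curvature. The completed theory has the same propagator and cubic vertices, and it admits an exact smooth solution whose leading term is the error-function potential.

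*Keywords:* Space-time singularities; nonlocal gravity; exact solutions.

## 1. Introduction

In General Relativity (GR) the curvature produced by a point mass is unbounded. A central motivation for IDG is that a form factor such as $e^{-\Box/M^2}$ may remove this singularity without adding ghosts. The evidence, reviewed by Biswas and Talaganis [1], is the linearized potential [2,3]

$$\Phi=\Psi=-\frac{G_Nm}{r}\,\mathrm{erf}\Big(\frac{Mr}{2}\Big).\tag{1}$$

It is small everywhere when $G_NmM\ll1$, which suggests that nonlinear effects can be neglected down to $r=0$.

Later work has followed three routes. (a) The linear theory has been studied for general form factors, including the asymptotically polynomial ones of Refs. [4–6], and it is known which linearized curvature invariants are finite [7–9]. (b) Regular black holes have been obtained from truncated equations, in which the Einstein tensor is equated to a smeared source [10,11]. (c) Exact solutions have been found where the nonlocal terms vanish or become linear. Examples are Ricci-flat metrics [12], waves with null sources [13], and the vacuum regular black holes of nonlocal quasitopological gravity [14]. In Ref. [14] too, a point source is treated only at linear order. For local six-derivative gravity, regular series solutions about the origin are known [15].

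To our knowledge, a regular field of a massive particle has not been shown to solve the full equations of an IDG theory. The smallness of (1) does not settle the matter, because the vertices grow as fast as the propagator decays. We obtain three results:

- For asymptotically polynomial form factors, a light point mass has an exact regular field.
- For the standard exponential action, classical perturbation theory diverges at order $m^5$.
- A completion of the exponential action has an exact smooth solution that begins with (1).

Several of our tools are borrowed. The implicit function theorem has been used to construct static bodies in GR [16], and gaining regularity from a symmetry parameter is a standard device [17]. The structure of nonlocal vertices was analyzed in Ref. [5]. Auxiliary-field forms of IDG appear in Ref. [18].

Section 2 sets up the static problem. Sections 3, 4 and 5 derive the three results, each stated precisely at the end of its section. Section 6 lists what remains open.

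## 2. Covariant Theories & their Static Sector

### 2.1 Action & examples

We use signature $(-+++)$ and set $M=1$, $\kappa=8\pi G_N$ and $L=-\Box$. The action is

$$S=\frac1{2\kappa}\int d^4x\sqrt{-g}\,\Big[R-Rf_1(L)R-R_{\mu\nu}f_2(L)R^{\mu\nu}-R_{\mu\nu\lambda\sigma}f_3(L)R^{\mu\nu\lambda\sigma}\Big]-m\int d\tau,\tag{2}$$

with real entire functions $f_i$. The spin-2 and spin-0 parts of the GR propagator are divided by [1,2]

$$a(z)=1+z(f_2+4f_3),\qquad b(z)=1-2z(3f_1+f_2+f_3),\qquad z=k^2 .$$

Only the graviton propagates if $a$ and $b$ have no zeros. The standard choice is $f_2=-2f_1=f$ and $f_3=0$, with Lagrangian

$$R-G^{\mu\nu}f(L)R_{\mu\nu},\qquad a=b=1+zf(z).\tag{3}$$

We call (2) *asymptotically polynomial of degree $n$* if two conditions hold:

- $f_i=p_i+\rho_i$, where $p_i$ is a polynomial of degree at most $n-1$, and $|\rho_i(z)|\le C(1+|z|)^{-\delta}$ in a sector $\Sigma=\{|\arg(z+1)|\le\theta\}$, for some $\delta>0$ and $0<\theta\le\pi/4$.
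- $a(z),b(z)\ge C^{-1}(1+z)^n$ for $z\ge0$.

A ghost-free example is (3) with Kuz'min's form factor [4],

$$a(z)=\exp\Big(n\int_0^{z/n}\frac{1-e^{-t}}{t}\,dt\Big).$$

In $\Sigma$ it equals $(e^{\gamma_E}z/n)^n$ up to exponentially small terms. The form factors of Refs. [5,6], where the upper limit is a polynomial, qualify in the same way in a narrow sector.

### 2.2 Static field equations

Consider a static metric $-e^{2\Phi}dt^2+\gamma_{ij}dx^idx^j$ on $\mathbb R\times\mathbb R^3$, with the particle at the origin. Tensors are expressed in the orthonormal frame $(e^{-\Phi}\partial_t,\gamma^{-1/2}\partial)$. All tensors below are static and even under $t\to-t$, so their nonzero components carry an even number of time indices. Hence

$$\langle T,T'\rangle=\int d^3x\;w\,T\cdot T',\qquad w=\sqrt{-g},$$

is positive definite, and $\langle T,LT\rangle=\langle\nabla T,\nabla T\rangle\ge0$. We define functions of $L$ by the spectral theorem. This extends the Fourier prescription behind (1); compare Ref. [19].

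Let $I$ be $-2\kappa$ times the action per unit time, with the second derivatives in the Einstein–Hilbert term integrated by parts. Then

$$I=I_{\rm EH}+K+4\mu\,e^{\Phi(0)},\qquad\mu=4\pi G_Nm,$$

where $K=\langle R,f_1R\rangle+\langle{\rm Ric},f_2{\rm Ric}\rangle+\langle{\rm Riem},f_3{\rm Riem}\rangle$. By covariance, the field equations of a static metric are themselves static and even. An *exact solution* is therefore a stationary point of $I$ under all compactly supported variations of $\Phi$ and $\gamma_{ij}$.

We first restrict to isotropic metrics,

$$ds^2=-e^{2\Phi}dt^2+e^{-2\Psi}d\vec x^{\,2},\qquad u=(\Phi,\Psi),\tag{4}$$

and recover the other equations afterwards. For these metrics

$$I_{\rm EH}=\int e^{\Phi-\Psi}B(\nabla u,\nabla u),\qquad B(u,u')=2(\Phi\Psi'+\Psi\Phi'-\Psi\Psi').$$

The linearized Ricci tensor is $R^t{}_t=-\Delta\Phi$, $R_{ij}=\partial_i\partial_j(\Psi-\Phi)+\delta_{ij}\Delta\Psi$. The quadratic part of $I_{\rm EH}+K$ is then

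$$I_2=\frac23\int\frac{d^3k}{(2\pi)^3}\,k^2\Big[a\,|\hat\Phi+\hat\Psi|^2-b\,|2\hat\Psi-\hat\Phi|^2\Big],\tag{5}$$

and the linearized solution is

$$\hat\Phi=-\frac{\mu}{3k^2}\Big(\frac4a-\frac1b\Big),\qquad\hat\Psi=-\frac{\mu}{3k^2}\Big(\frac2a+\frac1b\Big).\tag{6}$$

For $a=b=e^z$ this is (1).

## 3. Exact Solutions for Asymptotically Polynomial Form Factors

In this section $n\ge2$ and $s=n+1$.

### 3.1 Analyticity of the action

Let $H^j$ be the Sobolev spaces on $\mathbb R^3$, and put

$$X=\{v\in L^6:\nabla v\in H^{s-1}\},\qquad Y=\{v\in L^\infty:\partial^2v\in H^{s-2}\}.$$

The space $Y$ contains $X$ and the constants. The Leibniz rule, Sobolev embedding, duality and the inequality $\|\partial v\|_{L^4}^2\le C\|v\|_{L^\infty}\|\partial^2v\|_{L^2}$ give the following product rules for $s\ge3$:

- $X$ and $Y$ are Banach algebras, and $\partial v\,\partial v'\in H^{s-2}$ for $v,v'\in Y$.
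- If $v\in Y$, multiplication by $v$ or $\partial v$ is bounded on $H^j$ for $|j|\le s-1$.
- Multiplication by an element of $H^{s-2}$ maps $H^{j+1}$ to $H^{j-1}$ for $|j|\le s-2$.

Write $h=(\Phi,\gamma_{ij}-\delta_{ij})$. The curvature is a sum of terms $\partial^2h$ and $\partial h\,\partial h$ with coefficients analytic in $h$. It is therefore an analytic map from a small ball of $Y$ to $H^{s-2}$.

Similarly $L=-\Delta+U(h)$ with $U(0)=0$. Every term of $U$ has two derivatives in total, acting on $h$ or on the argument. Thus $U(h):H^{j+1}\to H^{j-1}$ is analytic in $h$ for $|j|\le s-2$. It follows that $p_i(L):H^{s-2}\to H^{2-s}$ is analytic.

For the nonlocal remainders, note that $|z-k^2|\ge C^{-1}(1+|z|+k^2)$ on $\partial\Sigma$. So $\mathcal R_z=(z+\Delta)^{-1}$ is uniformly bounded from $H^{j-1}$ to $H^{j+1}$, and its norm on $L^2$ is at most $C/(1+|z|)$. For small $h$ the series

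$$(z-L)^{-1}=\mathcal R_z\sum_{l\ge0}(U\mathcal R_z)^l\tag{7}$$

converges uniformly on $\partial\Sigma$ and obeys the same two bounds. In particular, for real $h$ the operator $L$ is self-adjoint with domain $H^2$. The integral

$$\rho_i(L)=\frac1{2\pi i}\int_{\partial\Sigma}\rho_i(z)(z-L)^{-1}dz\tag{8}$$

converges in the operator norm of $L^2$, uniformly in $h$, and so is analytic in $h$.

We conclude that $K$ is analytic near $0$ in $Y$, and so is the source term. The term $I_{\rm EH}$ is quadratic in $\partial h$ with analytic coefficients, so it is analytic near $0$ in $\mathbb R\oplus X$.

### 3.2 Existence & regularity

Let $I_{y,c}(u)$ be the functional on the metrics (4), with the particle moved to $y$ and $\Psi$ replaced by $\Psi-c$ for a constant $c$. The squared norm of $X$ is $\int k^2(1+k^2)^n|\hat v|^2$. By (5) and the bounds on $a$ and $b$, the Hessian at $u=0$, $\mu=c=0$ is an isomorphism from $X\times X$ to its dual.

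The analytic implicit function theorem now gives, for small $\mu$ and $c$, exactly one stationary point in a fixed small ball. It is analytic in $(\mu,c)$. At $y=c=0$ we call it $u$; its first Taylor coefficient is (6). Uniqueness has three consequences.

*Rotations.* The solution $u$ is radial.

*Translations.* The solution with source at $y$ is $u(\cdot-y)$. Since $X\subset C^{n-1,1/2}$, the map $y\mapsto\delta_y$ is $C^{n-1}$ with values in $X^*$. By the implicit function theorem, $y\mapsto u(\cdot-y)$ is then $C^{n-1}$ with values in $X\times X$. Hence

$$\partial^\alpha\Phi,\ \partial^\alpha\Psi\in X\qquad(|\alpha|\le n-1).\tag{9}$$

So $\nabla u\in H^{2n-1}$, and $u$ has bounded continuous derivatives up to order $2n-2$.

*Dilations.* A rescaling of the coordinates gives $I_{0,c}(v(e^c\cdot))=I_{0,0}(v)$ for all small $v$. So $u(e^c\cdot)$ is the solution at parameter $c$, and the stationary value does not depend on $c$. Differentiating that value gives

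$$\partial_cI_{0,c}(u)\big|_{c=0}=0.\tag{10}$$

### 3.3 The remaining field equations

Let $\sigma^{ij}\in X^*$ be the derivative of $I$ at $u$ with respect to $v_{ij}$, where $\delta\gamma_{ij}=e^{-2\Psi}v_{ij}$. We must show that $\sigma=0$. It is spherically symmetric, and it is traceless by the $\Psi$ equation.

A smooth compactly supported vector field $\xi$ generates the variation

$$\delta\Phi=\xi\cdot\nabla\Phi,\qquad v_{ij}=\partial_i\xi_j+\partial_j\xi_i-2\delta_{ij}\,\xi\cdot\nabla\Psi .$$

By (9), the orbit of the metric under the flow of $\xi$ is differentiable in $X$. The gravitational action is constant along it. The source term has zero derivative because $\nabla\Phi(0)=0$. Using the $\Phi$ and $\Psi$ equations, we obtain $\partial_i\sigma^{ij}=0$.

The Fourier transform of an element of $X^*$ is a locally square-integrable function. Symmetry and tracelessness give $\hat\sigma^{ij}=A(|k|)(k^ik^j-k^2\delta^{ij}/3)$. Then $k_i\hat\sigma^{ij}=0$ forces $A=0$, and all the field equations hold.

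### 3.4 Mass & the far field

With $\psi=e^{-\Psi/2}$ and $\chi=e^\Phi\psi$ we have exactly $I_{\rm EH}=-8\int\nabla\chi\cdot\nabla\psi$. The field equations become

$$-8\Delta\psi=\ell_\chi,\qquad-8\Delta\chi=\ell_\psi,$$

where $\ell_\chi,\ell_\psi$ are the derivatives of $I-I_{\rm EH}$ with respect to $\chi,\psi$. By Section 3.1 they are bounded functionals on $Y$.

By the Hahn–Banach theorem, on test functions $\ell_\chi=\lambda+\partial_i\partial_jT^{ij}$, with $\lambda$ a finite measure and $T\in H^{2-s}$. Averaging over rotations, we may take both spherically symmetric.

Split $\psi-1$ into low and high frequencies with a smooth radial cutoff. The high-frequency part, and the low-frequency part due to $T$, are radial functions in $H^1$. Such functions are $o(1/r)$ [20]. What remains is the Newtonian potential of an integrable radial density, so

$$\psi=1+\frac{\lambda(\mathbb R^3)}{32\pi r}+o(1/r).$$

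To evaluate the coefficient, let $v_R(x)=v(x/R)$, where $v$ is a test function equal to $1$ near $0$. Since $\partial^2v_R\to0$ in $H^{s-2}$, we have $\ell_\chi(v_R)\to\lambda(\mathbb R^3)$.

In the direction $1-v_R$, the variation of the curvature tends to zero in $H^{s-2}$. The variations of $w$ and $U$ are uniformly bounded operators that tend strongly to zero. Dominated convergence in (8) gives $\ell_\chi(1-v_R)\to0$. Therefore $\lambda(\mathbb R^3)=\ell_\chi(1)$. The same argument applies to $\ell_\psi$.

Now $I$ is homogeneous of degree one in $\chi$, and it is stationary in the direction $\chi-1\in X$. This gives $\ell_\chi(1)=I$. A constant shift of $\Psi$ rescales $\chi$ and $\psi$ equally, so (10) gives $\ell_\psi(1)=-\ell_\chi(1)$. Consequently

$$\Phi,\ \Psi=-\frac{G_N\mathcal M}{r}+o(1/r),\qquad\mathcal M=\frac I{2\kappa},\qquad\frac{d\mathcal M}{dm}=e^{\Phi(0)}.\tag{11}$$

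The last equality follows from stationarity.

Finally, $\Phi$ and $\Psi$ are bounded, so there is no horizon. Along any geodesic $e^{2\Phi}\dot t$ and $g(\dot x,\dot x)$ are conserved. All coordinate velocities are then bounded, and the geodesic is complete.

**Result 1.** *Let (2) be asymptotically polynomial of degree $n\ge2$. There is $\epsilon_0>0$ such that, for $0<G_NmM<\epsilon_0$, the full field equations with a point source have an exact static, spherically symmetric solution. It is unique among the metrics (4) that are small in $X$. Its series in $m$ converges in $X$ and begins with (6). The metric is $C^{2n-2}$, horizonless and geodesically complete, and it obeys (11). The Riemann tensor and its first $2n-4$ covariant derivatives are bounded everywhere.*

The number $2n-4$ matches the regularity found at linear order in Ref. [7].

## 4. A Classical Divergence for the Exponential Form Factor

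We now take (3) with $a=e^z$, so that $f(z)=\sum_jz^j/(j+1)!$. Expand $u=\mu u_1+\mu^2u_2+\dots$, where

$$u_1=(\Phi_1,\Phi_1),\qquad\hat\Phi_1=-e^{-k^2}/k^2 .$$

An error of order $\mu^3$ in $u$ changes the stationary value of $I$ only at order $\mu^6$. The $\mu^5$ coefficient of $2\kappa\mathcal M$, which is the sum of the tree diagrams with five sources, can thus be read off from $I(\mu u_1+\mu^2u_2)$. Apart from the Einstein–Hilbert and source terms, it is

$$\sum_{j\ge0}\frac{c_j}{(j+1)!},\qquad c_j=\text{coefficient of }\mu^5\text{ in }\langle G,L^j{\rm Ric}\rangle\big|_{\mu u_1+\mu^2u_2}.\tag{12}$$

We will determine $c_j$ at large $j$.

### 4.1 Vertex structure

Expand $\langle G,F(L){\rm Ric}\rangle$ in plane waves, or legs, whose momenta $k_i$ sum to zero. Reading from the right, Ric absorbs a nonempty set $A_0$ of legs, each factor $U$ absorbs more, and $wG$ absorbs the rest. A vertex is therefore a finite sum, over chains $A_0\subsetneq\dots\subsetneq A_r$ of proper subsets, of terms

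$$P(k)\,F[z_0,\dots,z_r],\qquad z_l=\Big|\sum_{i\in A_l}k_i\Big|^2.\tag{13}$$

Here $F[z_0,\dots,z_r]$ is the divided difference. It is bounded by the maximum of $|F^{(r)}|$ between the nodes $z_l$. The polynomial $P$ is homogeneous of degree $4+2r$ and does not depend on $F$. Each of its monomials contains the momenta of at least two different legs, one from each curvature.

Suppose the metric is a power series in a single wave $\varepsilon=e^{ikx^1}$, and let $T$ be Ric or $G$. In the $\varepsilon^l$ term of $F(L)T$, the nodes of a chain are distinct members of $\{k^2,4k^2,\dots,l^2k^2\}$. Call the coefficient of $F(l^2k^2)$ in this term $t_l[T]$. Choosing $F$ to vanish at the other nodes gives

$$\prod_{i=1}^{l-1}(L-i^2k^2)\,T=\prod_{i=1}^{l-1}(l^2k^2-i^2k^2)\;t_l[T]\,\varepsilon^l+O(\varepsilon^{l+1}).\tag{14}$$

Next take $l$ legs of one wave with total momentum $q$, and $l'$ legs of another with total momentum $-q$. Assume that no other subset has squared momentum $q^2$. Cut each chain containing the node $q^2$ at that node.

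If the first wave lies on the side of Ric, the right halves sum to $t_l[{\rm Ric}]$. The left halves sum to the analogous quantity for the transposed operator $wLw^{-1}$ acting on $wG$. By (14) this is $t_{l'}[G]$, since $w=1+O(\varepsilon)$. Trace reversal commutes with $L$ and preserves contractions, so the opposite orientation contributes equally. The coefficient of $F(q^2)$ is thus

$$2\,t_l[{\rm Ric}]\cdot t_{l'}[G].\tag{15}$$

### 4.2 Collinear amplitudes

Since $t_l$ is proportional to $-k^2$, we may compute with $\varepsilon=e^{x^1}$ and restore that factor afterwards. Put

$$D=e^\Psi\partial_1,\qquad\omega_0=D\Phi,\qquad\omega_2=\omega_3=-D\Psi,\qquad\vartheta=\omega_0+2\omega_2 .$$

Let $T_\alpha$ denote the diagonal mixed components of a tensor. For $\alpha\in\{0,2,3\}$,

$$R_\alpha=-(D+\vartheta)\omega_\alpha,\qquad R_1=-\sum_\alpha(D\omega_\alpha+\omega_\alpha^2),\qquad G_1=2\omega_0\omega_2+\omega_2^2,$$

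$$(\Box T)_\alpha=(D+\vartheta)DT_\alpha-2\omega_\alpha^2(T_\alpha-T_1),$$

$$(\Box T)_1=(D+\vartheta)DT_1+2\sum_\alpha\omega_\alpha^2(T_\alpha-T_1).$$

Take $\Phi=\varepsilon+\beta\varepsilon^2$ and $\Psi=\varepsilon+\beta'\varepsilon^2$. Through second order,

$$R_0=-\varepsilon-(2+4\beta)\varepsilon^2,\qquad R_1=\varepsilon+(8\beta'-4\beta)\varepsilon^2,\qquad R_2=\varepsilon+(2+4\beta')\varepsilon^2,$$

and $(D+\vartheta)D\varepsilon=\varepsilon+2\varepsilon^2$. Equation (14) gives

$$t_2[{\rm Ric}]=\mathrm{diag}\Big(-4\beta-\tfrac83,\ \ 8\beta'-4\beta+\tfrac23,\ \ 4\beta'+\tfrac83,\ \ 4\beta'+\tfrac83\Big).\tag{16}$$

We will need the values $\beta=\beta'=-\frac23$, for which $t_2[{\rm Ric}]=\mathrm{diag}(0,-2,0,0)$. In that case $(D+\vartheta)D=e^{2\Phi}\partial_1^2$ and $\omega_0=-\omega_2=\varepsilon-\frac13\varepsilon^2+\dots$. Also $G_0=-2\varepsilon+O(\varepsilon^2)$ and $G_2=O(\varepsilon^2)$. Through third order,

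$$G_1=-\varepsilon^2+\tfrac23\varepsilon^3,\qquad[(\Box-1)G]_1=-3\varepsilon^2-\tfrac{20}3\varepsilon^3,\qquad[(\Box-4)(\Box-1)G]_1=-\tfrac{172}3\varepsilon^3 .$$

Dividing by $(9-1)(9-4)=40$ gives $t_3[G]_1=-\frac{43}{30}$. Hence

$$t_2[{\rm Ric}]\cdot t_3[G]=\tfrac{43}{15}.\tag{17}$$

### 4.3 The second-order field

The nonlinearity of the source contributes a multiple of $e^{-k^2}/k^2$ to $\hat u_2(k)$. The rest is $e^{-k^2}/k^2$ times the cubic vertex, integrated against $\hat\Phi_1(k_1)\hat\Phi_1(k_2)$ with $k_1+k_2=k$. By (13), this vertex is bounded by $(k_1^2+k_2^2)\,e^{\max(k^2,k_1^2,k_2^2)}$ times a polynomial. For some $N$ we therefore have

$$|\hat u_\nu(k)|\le C(1+|k|)^N\,k^{-2}e^{-k^2/\nu},\qquad\nu=1,2.\tag{18}$$

In particular the Einstein–Hilbert and source terms omitted from (12) are finite, and so is each $c_j$.

At large $k$ the integral concentrates at $k_1,k_2=k/2+O(1)$. There, the terms proportional to $f(k^2)$ dominate all others exponentially, both in the vertex and in the kinetic operator. By Laplace's method, $\hat u_2=[(\beta,\beta')+o(1)]\,\widehat{\Phi_1^2}$, where $\beta,\beta'$ make the coefficient of $f(k^2)$ vanish in the collinear field equation.

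By (15), this condition is $t_2[{\rm Ric}]\cdot\delta G=0$ for every test wave. The linearized Einstein tensor of a test wave is

$$\delta G=k^2\,\mathrm{diag}(2\delta\Psi,\ 0,\ \delta\Psi-\delta\Phi,\ \delta\Psi-\delta\Phi).\tag{19}$$

So the components $0,2,3$ of (16) must vanish, which gives $\beta=\beta'=-\frac23$. As $k\to\infty$,

$$\hat u_2=\big[-\tfrac23(1,1)+o(1)\big]\,\widehat{\Phi_1^2},\qquad\widehat{\Phi_1^2}\sim16(8\pi)^{-3/2}\,k^{-4}e^{-k^2/2}.\tag{20}$$

### 4.4 The fifth order

Each $c_j$ is a finite sum of integrals of (13), with $F=z^j$, against $\prod_i\hat u_{\nu_i}(k_i)$. Here $\nu_i\in\{1,2\}$ and $\sum\nu_i=5$. The legs supply a factor $e^{-Q}$, where $Q=\sum k_i^2/\nu_i$.

If a subset of legs has total weight $\nu$ and momentum $q$, the Cauchy–Schwarz inequality gives

$$Q\ge\Big(\frac1\nu+\frac1{5-\nu}\Big)q^2\ge\frac56\,q^2 .$$

Equality holds only on the *ridges*. On a ridge, a set $A$ of weight 2 has $k_i=\nu_iq/2$, and the other legs have $k_i=-\nu_iq/3$. Every subset other than $A$ and its complement then has squared momentum at most $4q^2/9$. Surround the ridges by disjoint thin cones in which these other nodes stay below $q^2/2$ and every $|k_i|$ is comparable to $|q|$.

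*Outside the cones*, homogeneity and compactness give $z_l\le\lambda Q$ for some $\lambda<6/5$. The divided difference is at most $j^r(\lambda Q)^{j-r}$. Apply $Q^l\le l!\,(1-\eta)^{-l}e^{(1-\eta)Q}$ with small $\eta>0$.

The remaining integral has weight $e^{-\eta Q}$ and converges by (18) and Young's inequality. Indeed, two legs carry a factor of momentum and lie in $L^2$, while the others lie in $L^1$. This region contributes $O(j!\,\lambda'^j)$ with $\lambda'<6/5$.

*Inside a cone*, chains without the node $q^2$ obey the same bound. For the others, the divided difference is

$$\frac{q^{2j}}{\prod'(q^2-z_l)}+\frac1{2\pi i}\oint_{|z|=3q^2/4}\frac{z^j\,dz}{(z-q^2)\prod'(z-z_l)},$$

where the primed products run over the other nodes. The contour integral again obeys that bound. The first term, multiplied by $P$, is $q^{2j}$ times a continuous homogeneous function of degree 4.

Write the momenta as a point of the ridge plus a displacement $p$ that leaves $q$ unchanged. Then $Q=\frac56q^2+Q(p)$. By (18) and (20), the product of the legs is $|q|^{-10}e^{-Q}$ times a bounded function, which has a limit as $|q|\to\infty$ at fixed $p$. The weight $q^{2j}e^{-5q^2/6}$ concentrates at large $|q|$ as $j\to\infty$. Dominated convergence in $p$ therefore gives

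$$c_j=(\mathcal C+o(1))\int d^3q\;|q|^{2j-6}e^{-5q^2/6}=2\pi(\mathcal C+o(1))\Big(\frac65\Big)^{j-3/2}\Gamma\big(j-\tfrac32\big).\tag{21}$$

The constant $\mathcal C$ depends on $u_2$ only through (20). To find it we may therefore take $\Phi=\Psi=\mu\Phi_1-\frac23\mu^2\Phi_1^2$ and repeat the argument with five legs $\Phi_1$. By (15) and (17), the coefficient of $q^{2j}$ on each ridge is a positive multiple of

$$2\Big(-\frac{q^2}4\Big)\Big(-\frac{q^2}9\Big)\frac{43}{15}=\frac{43}{270}\,q^4 .$$

The five factors $\hat\Phi_1$ are negative and the Gaussian integral over $p$ is positive. Hence $\mathcal C<0$.

**Result 2.** *For the action (3) with $a=e^{-\Box/M^2}$, the weak-field expansion of the mass of a point particle, computed in the coordinates (4), has an infinite coefficient at order $m^5$. The terms of (12) satisfy*

$$\frac{c_j}{(j+1)!}\sim-C\,j^{-7/2}\Big(\frac65\Big)^j,\qquad C>0 .$$

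Making $m$ small does not help, and neither does summing over $j$ first, since the integrands then grow exponentially along the ridges.

The derivation also locates the cause. Only the longitudinal components contribute to (17), and by (19) the linearized Einstein tensor has no such component with which to cancel them. This suggests changing the action in the longitudinal sector alone.

## 5. An Exponential Theory with a Smooth Point-Mass Solution

### 5.1 Action & physical poles

Let $\varphi(z)=1/f(z)=z/(e^z-1)$, and let a bar denote trace reversal. With an auxiliary symmetric tensor $W$, consider

$$S'=\frac1{2\kappa}\int d^4x\sqrt{-g}\,\Big[R-2W^{\mu\nu}R_{\mu\nu}+W^{\mu\nu}\varphi(L)\bar W_{\mu\nu}+2\nabla_\mu W^{\mu\nu}\nabla^\lambda W_{\lambda\nu}\Big]-m\int d\tau.\tag{22}$$

Without the last term in the bracket, the $W$ equation gives $W=f(L)G$ and we recover (3).

With that term, $W$ can still be eliminated order by order in derivatives, because $\varphi(0)=1$. The correction to (3) is quadratic in $J^\nu=\nabla_\mu f(L)G^{\mu\nu}$. By the Bianchi identity $J^\nu=[\nabla_\mu,f(L)]G^{\mu\nu}$, which contains at least two curvatures. So (22) is a covariant metric theory of the general class considered in Ref. [1]. It differs from (3) only at fourth and higher order in the curvature.

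The coefficient 2 is chosen so that $W$ brings no new pole. Put $g=\eta+h$ and let $G^{(1)}$ be the linearized Einstein operator. Up to total derivatives, $2\bar W\cdot G^{(1)}(\bar W)=W\cdot L\bar W-2(\partial\cdot W)^2$. The quadratic Lagrangian is therefore

$$-\tfrac12\,(h+2\bar W)\cdot G^{(1)}(h+2\bar W)+W\cdot\big(\varphi(L)+L\big)\bar W .$$

The first term is linearized GR. The second has the propagator $1/(\varphi+z)=(1-e^{-z})/z$, which is entire. The only pole is that of the massless graviton.

### 5.2 Existence

Introduce a vector $V$ whose equation is $V=-\nabla\cdot W$. The static functional is $I=I_{\rm EH}+K'+4\mu e^{\Phi(0)}$, with

$$K'=2\langle W,{\rm Ric}\rangle-\langle W,\varphi(L)\bar W\rangle-4\langle W,\nabla V\rangle+2\langle V,V\rangle .$$

Take $s=3$ in the definitions of $X$ and $Y$, and let $W\in H^{-1}$ and $V\in H^2$. The function $\varphi$ is holomorphic and decays exponentially in $\Sigma$. By (7) with $j=0$ and the contour integral (8), the operator $\varphi(L):H^{-1}\to H^1$ is analytic in $h\in Y$. Since Ric and $\nabla V$ lie in $H^1$, the whole of $K'$ is analytic.

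We first restrict to the metrics (4) and to fields of scalar type. This means that $\hat V=iv\,k/|k|$ and that $\hat W=\mathrm{diag}(W_0,W_1,W_2,W_2)$ in a frame with first axis along $k$. This subspace is invariant under translations, rotations and dilations, and it contains all spherically symmetric fields.

Use $u'=(\bar W_0,-\bar W_2)$ and $W_1$ as the independent components of $W$. From (19), the quadratic part of $I_{\rm EH}+K'$ is, mode by mode,

$$zB(u,u)+2zB(u,u')-\varphi B(u',u')+2\big(v^2+2|k|\,vW_1-\varphi W_1^2\big).\tag{23}$$

Rescale each field by the weight of its norm. With $\langle k\rangle=(1+k^2)^{1/2}$, these weights are $|k|\langle k\rangle^2$ for $u$, $\langle k\rangle^{-1}$ for $W$, and $\langle k\rangle^2$ for $V$. Apart from the constant invertible factors $B$ and 2, both blocks of (23) become

$$\begin{pmatrix}\langle k\rangle^{-4}&|k|/\langle k\rangle\\ |k|/\langle k\rangle&-\langle k\rangle^2\varphi\end{pmatrix}.$$

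The entries are bounded. The determinant is $-(\varphi+z)/(1+z)\le-\frac12$, because $\varphi(z)\ge1-z/2$. So the Hessian is an isomorphism.

The implicit function theorem gives a unique small stationary point, analytic in $\mu$. At first order $v=W_1=0$ and $u'=zfu$. Then (23) reduces to $ze^zB(u,u)$, and the leading term of the solution is (1).

The arguments of Section 3 now apply. Uniqueness makes the solution spherically symmetric. The derivatives of $I$ with respect to general $W$ and $V$ are then spherically symmetric, hence of scalar type, hence zero.

Moving the source gives one extra derivative for every field, so $W\in L^2$ and $V\in H^3$. This is the regularity needed in Section 3.3, which yields the remaining metric equations. Section 3.4 applies with $K'$ in place of $K$, and gives (11) and geodesic completeness.

### 5.3 Smoothness

Put $T=\varphi(L)W$. The $W$ equation and the Bianchi identity give

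$$R_{\mu\nu}=\bar T_{\mu\nu}+\nabla_\mu V_\nu+\nabla_\nu V_\mu,\qquad LV_\nu=R_{\nu\mu}V^\mu+\nabla^\mu T_{\mu\nu}.\tag{24}$$

Suppose $\nabla u\in H^{d-1}$ for some $d\ge3$; we know this for $d=3$. Then $L+e^{2\Psi}\Delta$ is a first-order operator. Its first-order coefficients lie in $H^{d-1}$ and its zeroth-order coefficients lie in $H^{d-2}$. For any tensor $Z$ and $2\le i\le d-1$, it follows that

$$Z\in H^i\ \text{ and }\ LZ\in H^{i-1}\quad\Longrightarrow\quad Z\in H^{i+1}.\tag{25}$$

Since $W\in L^2$ and $\varphi$ decays exponentially, every $L^lT$ lies in $H^2$. Repeated use of (25) gives $T\in H^d$. The second equation of (24), together with (25), gives $V\in H^d$. The first then gives ${\rm Ric}\in H^{d-1}$. Finally,

$$R^t{}_t=-e^{2\Psi}\big(\Delta\Phi+\nabla\Phi\cdot\nabla(\Phi-\Psi)\big),\qquad G^t{}_t=-e^{2\Psi}\big(2\Delta\Psi-|\nabla\Psi|^2\big)$$

show that $\Delta u\in H^{d-1}$. Hence $\nabla u\in H^d$, and by induction this holds for every $d$.

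**Result 3.** *The theory (22) has the same metric propagator and cubic vertices around Minkowski space as (3) with $a=e^{-\Box/M^2}$, and no additional pole. For sufficiently small $G_NmM$, its full field equations with a point source have an exact static, spherically symmetric solution. The series in $m$ converges in $X$, hence uniformly in $r$, and begins with (1). The metric is $C^\infty$ everywhere, including $r=0$. It is horizonless and geodesically complete, it obeys (11), and all covariant derivatives of its curvature are bounded.*

## 6. Conclusion

The resolution of the singularity of a light point mass holds in the full nonlinear theory for asymptotically polynomial form factors of degree at least two. It also holds for the exponential form factor in the completed action (22). It cannot be inferred from the propagator alone: the actions (3) and (22) share the potential (1), yet one has an infinite fifth-order coefficient and the other a convergent series.

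The following problems remain open:

- Our existence results require $G_NmM$ to lie below a threshold, which we have not estimated. They do not cover astrophysical masses, and they do not remove the Ricci-flat vacuum solutions of Ref. [12].
- Result 2 concerns the weak-field expansion. It does not exclude a solution of the standard exponential theory that has no such expansion, or one defined by an additional summation prescription.
- We have not studied the stability of the solutions under time-dependent perturbations.
- The divergence of Section 4 arises from the same competition between vertices and propagators that governs loops. It would be useful to know whether (22) also improves the quantum theory.
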